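# A multifractal law for persistent Betti numbers from dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth exponent of persistent Betti numbers for weakly dependent time series in $\mathbb R^p$ with an arbitrary compactly supported marginal law. Earlier laws of large numbers for such point clouds require a density, which excludes orbits on strange attractors. We show that the almost sure exponent is given by the Rényi dimensions of the marginal, as soon as these exceed a threshold. The result holds in every degree $q$ and covers Hénon attractors, hyperbolic systems and their delay embeddings. It rests on a sharp geometric fact: dimension greater than $q$ forces Čech $q$-cycles, and dimension greater than $1$ forces Vietoris–Rips cycles of every degree. We also prove Schweinhart's conjecture that the persistent homology dimension of a sufficiently large subset of $\mathbb R^p$ equals its upper box dimension.

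---

A common task in topological data analysis is to describe a time series through the shape of a point cloud. The signal is embedded in $\mathbb R^p$ by delay coordinates (Takens, 1981), and the persistence diagram of the resulting cloud serves as a summary of the dynamics. This article concerns the large sample behavior of such diagrams.

Laws of large numbers for Betti numbers and persistent Betti numbers of point processes and i.i.d. samples are due to Yogeshwaran et al. (2017), Hiraoka et al. (2018) and Divol and Polonik (2019), among others. Our starting point is Krebs (2021), who shows that Markov chains and random fields have the same limit as an i.i.d. sample with the same marginal density. In these settings there is one critical radius, of order $n^{-1/p}$. The invariant measure of a dissipative chaotic system has no density, and its mass on small balls may scale with different exponents at different places.

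Much less is known for singular laws. Steele (1988) suggested that minimal spanning trees detect their dimension, and van de Weygaert et al. (1992) proposed such trees as estimators of the generalized dimensions of attractors. Adams et al. (2020) and Jaquette and Schweinhart (2020) study the analogue in higher degrees numerically. For chaotic attractors, the latter find a dimension that varies with the power to which the lifetimes are raised.

The strongest rigorous results that we know are those of Schweinhart (2020, 2021). The first paper treats i.i.d. samples from Ahlfors regular measures. In positive degree it requires the dimension to exceed a non-triviality constant, for which the bound $p-1/2$ is proved for Čech homology of degree one. The second paper conjectures that in every degree $q<p$ the persistent homology dimension of a large subset of $\mathbb R^p$ is its upper box dimension. It proves this for $q=1$ and planar sets of dimension above $3/2$. The case $q=0$ is due to Kozma et al. (2006).

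This paper makes two contributions. The first is a growth law for time series with an arbitrary marginal $\mu$. Let $D(\theta)$ be the Rényi dimension of $\mu$ of order $\theta\in(0,1)$, and put $\alpha=(1-\theta)D(\theta)$. Under a mixing and a recurrence condition, and if $D(\theta)$ is large enough, we show for small $\tau>0$ that
$$
\limsup_{n\to\infty}\frac1{\log n}\log\sup_{0<r\le1}r^\alpha\beta_q^{r,(1+\tau)r}(\{X_1,\dots,X_n\})=\theta\qquad a.s.
$$
A corresponding law holds for the total persistence. The single critical radius is replaced by a family of radii indexed by $\theta$, at which the persistent Betti numbers trace out the multifractal spectrum of $\mu$.

The second contribution is geometric. We find the exact dimension above which a set must contain a cycle of degree $q$. It does not depend on $p$. Together with a new bound on the number of short Čech bars, this proves Schweinhart's conjecture for all $p$ and $q$.

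Section 1 fixes the notation. Section 2 describes the processes and states the growth law. Section 3 contains the results on deterministic sets. The proofs are in Section 4, except for the bound on short bars, which is in Appendix A.

## 1. Notation

Throughout, $p\ge2$, logarithms and entropies are to base 2, and $B(x,r)$ is a closed Euclidean ball. The letters $c,C$ denote positive constants that may change from line to line. We write $\mathcal Q_k$ for the half-open dyadic cubes of side $2^{-k}$, called cubes of level $k$. The number of them that meet a set $F$ is $N_k(F)$, and
$$
S_\alpha(F)=\sum_{k\ge0}2^{-\alpha k}N_k(F),\qquad \overline{\dim}_BF=\limsup_{k\to\infty}k^{-1}\log N_k(F).
$$

For a finite set $F$, the complex $K(F,r)$ is either the Čech complex of the balls of radius $r$, or the Vietoris–Rips complex of the subsets of diameter at most $r$. Homology is taken over $\mathbb F_2$. The persistent Betti number $\beta_q^{r,s}(F)$ is the rank of $H_q(K(F,r))\to H_q(K(F,s))$.

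A *$q$-bar* is a bounded interval $[b,d)$ of the $q$th barcode. It satisfies $d\le\operatorname{diam}F$. The total persistence is
$$
E_{q,\alpha}(F)=\sum_{q\text{-bars}}(d-b)^\alpha .
$$
We use the stability theorem (Cohen-Steiner et al., 2007; Chazal et al., 2014). Sets at Hausdorff distance $\varepsilon$ have $2\varepsilon$-interleaved persistent homology. Hence each bar longer than $4\varepsilon$ is matched, injectively, to a bar whose endpoints differ by at most $2\varepsilon$. The analogous statement holds for the sublevel sets of uniformly close functions.

The dimension threshold in degree $q$ will be
$$
\gamma_q=q\quad\text{(Čech)},\qquad\gamma_q=\min(q,1)\quad\text{(Vietoris–Rips)}.
$$

For a probability measure $\mu$ on $[0,1)^p$ and $0<\theta<1$, put
$$
\Lambda(\theta)=\limsup_{k\to\infty}\frac1k\log\sum_{Q\in\mathcal Q_k}\mu(Q)^\theta,\qquad D(\theta)=\frac{\Lambda(\theta)}{1-\theta}.\tag{1.1}
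$$
The function $\Lambda$ is convex, with $\Lambda(1-)=0$. The Rényi dimension $D$ is nonincreasing and invariant under bi-Lipschitz maps. It lies between the Hausdorff dimension of $\mu$ and $\overline{\dim}_B\operatorname{supp}\mu$.

## 2. Persistent Betti numbers from time series without a density

### 2.1. The data generating process

Let $X=(X_t:t\in\mathbb Z)$ be stationary with values in $[0,1)^p$ and marginal law $\mu$. Put $\mathbb X_n=\{X_1,\dots,X_n\}$. We assume no regularity of $\mu$.

The first condition is weak dependence in the style of Doukhan and Louhichi (1999). There are $c,C>0$ such that
$$
\Big|\operatorname{Cov}\Big(\prod_{i\le j}f_i(X_{t_i}),\prod_{j<i\le l}f_i(X_{t_i})\Big)\Big|\le C(l\lambda)^Ce^{-c(t_{j+1}-t_j)}\tag{A1}
$$
for all $1\le j<l$, all $t_1\le\dots\le t_l$, all $\lambda\ge1$ and all $\lambda$-Lipschitz functions $f_i\colon\mathbb R^p\to[0,1]$.

The second condition says that the process lingers only near a set of dimension at most $\sigma\ge0$. For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For every $r\in(0,1)$ there is a union $O_r$ of at most $C_\varepsilon r^{-\sigma}$ balls of radius $r$ such that, for all $g\in\mathbb N$,
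$$
\sum_{|t|\le g}\mathbb P(|X_t-X_0|\le r\mid X_0)\le\varepsilon g+C_\varepsilon\qquad a.s.\text{ on }\{X_0\notin O_r\}.\tag{A2}
$$

There is a simple criterion for (A1). Suppose that a sequence $Z$ has exponentially decaying strong mixing coefficients, and that each $X_t$ is within $Ce^{-cg}$ in $L^1$ of a function of $Z_{t-g},\dots,Z_{t+g}$. Then (A1) follows by making this replacement with $g$ equal to a third of the gap.

**Example 2.1 (Markov chains).** Suppose that $Z$ is stationary and uniformly mixing at an exponential rate in both time directions. This includes i.i.d. sequences and the Markov chains with positive continuous joint densities of Krebs (2021). Let $X_t$ be any measurable $[0,1)^p$-valued function of $Z_t,\dots,Z_{t+m}$. Then (A1) holds. Condition (A2) holds with $\sigma=0$, because $\{x:\mu(B(x,r))>\varepsilon/4\}$ is covered by $O(1/\varepsilon)$ balls of radius $r$.

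**Example 2.2 (Chaotic attractors and delay embeddings).** Let $T$ be a diffeomorphism with an invariant probability measure of compact support $M$. Put $X_t=h(T^tx)$, where $x$ has this law and $h\colon M\to[0,1)^p$ is bi-Lipschitz. A delay map that is a smooth embedding is such an $h$ after rescaling.

Suppose that $\dim\ker(DT^t-I)\le\sigma$ at every fixed point of every iterate $T^t$ in $M$. By compactness and the implicit function theorem, the set $P_{t,r}=\{x\in M:d(T^tx,x)\le r\}$ is covered by $O_t(r^{-\sigma})$ balls of radius $r$. If two visits to $B(X_0,r)$ are $t$ steps apart, then $X_0$ is within $r$ of $h(P_{t,Cr})$. Excluding this for $t\le2/\varepsilon$ gives (A2). Two cases are of particular interest.

- *Gibbs measures of Hölder potentials on mixing Axiom A basic sets.* Here $\sigma=0$. The criterion for (A1) applies to the itinerary through a Markov partition (Bowen, 1975).
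- *SRB measures of Hénon maps at Benedicks–Carleson parameters.* Since $|\det DT|<1$, we can take $\sigma=1$. The system has a mixing Young tower with exponential tails (Benedicks and Young, 2000). The criterion for (A1) applies to the itinerary in the tower (Young, 1998, Sections 3–4). By Young (1982), the measure has dimension $1+\lambda_1/|\lambda_2|$, where $\lambda_1>0>\lambda_2$ are the Lyapunov exponents. So $D(\theta)>1$ for all $\theta\in(0,1)$.

### 2.2. The growth law

**Theorem 2.3.** *Let $X$ satisfy (A1) and (A2). Let $q\ge0$ and $\theta\in(0,1)$ satisfy $D(\theta)>\max(\gamma_q,\sigma)$, and put $\alpha=\Lambda(\theta)$. There is $\tau_0>0$, depending only on $p$, $q$ and $D(\theta)$, such that for $0<\tau\le\tau_0$*
$$
\limsup_{n\to\infty}\frac1{\log n}\log\sup_{0<r\le1}r^\alpha\beta_q^{r,(1+\tau)r}(\mathbb X_n)=\theta\qquad a.s.\tag{2.1}
$$
*Moreover,*
$$
\limsup_{n\to\infty}\frac{\log E_{q,\alpha}(\mathbb X_n)}{\log n}=\theta\qquad a.s.\tag{2.2}
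$$
*in each of the following cases:*

- *(a) $q=0$;*
- *(b) the Vietoris–Rips filtration with $q=1$;*
- *(c) the Čech filtration with $p=2$;*
- *(d) the Čech filtration with $\alpha\ge(p-1)/2$.*

*In all other cases (2.2) holds with "$\ge$". If the upper limit in (1.1) is a limit throughout $(0,1)$, then (2.1), and (2.2) in cases (a)–(d), hold as limits.*

The persistent homology dimension of a sample is $\alpha/(1-\text{growth exponent of }E_{q,\alpha})$. By (2.2) it equals the Rényi dimension $D(\theta)$, where $\theta$ solves $\Lambda(\theta)=\alpha$. This explains the dependence on $\alpha$ observed by Jaquette and Schweinhart (2020). Within the range of the theorem, the value does not depend on the degree, the filtration or the bi-Lipschitz embedding. For the planar Hénon attractors of Example 2.2, both laws hold for all $\theta$, both filtrations and $q=0,1$. A formula of the same kind for the quantization dimension is due to Kesseböhmer et al. (2023).

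The threshold $\gamma_q$ is sharp: for $q\ge1$, a sample from a cube of dimension $\gamma_q$ has no $q$-bars. Example 3.3 below shows that the restriction in (d) is close to optimal. The theorem gives exponents and not constants. A limiting constant need not exist, even for $q=0$ and i.i.d. samples from an Ahlfors regular measure (Schweinhart, 2020).

The critical radius can be located as well.

**Corollary 2.4.** *In Theorem 2.3, suppose that (1.1) is a limit throughout $(0,1)$ and that $a=-\Lambda'(\theta)$ exists. Let $r_n$ attain the supremum in (2.1) up to a factor 2. Then, almost surely,*
$$
r_n=n^{-1/a+o(1)},\qquad\beta_q^{r_n,(1+\tau)r_n}(\mathbb X_n)=r_n^{-(\Lambda(\theta)+a\theta)+o(1)}.
$$

The last exponent is the Legendre multifractal spectrum of $\mu$ at the local dimension $a$. If $\mu$ has a density, then $a=p$ for every $\theta$, and all these radii reduce to the usual critical regime.

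## 3. Extensions to deterministic sets

The lower bound in Theorem 2.3 needs a supply of cycles in a set about which only covering numbers are known. The next theorem provides it.

**Theorem 3.1.** *Let $s>\gamma_q$. There are $L\in\mathbb N$ and $\tau_1\in(0,1]$, depending only on $p,q,s$, with the following property. Every $F\subseteq[0,1)^p$ with $N_L(F)\ge2^{sL}$ has a subset of at most $2q+2$ points with a $q$-bar of length at least $\tau_1$.*

Following Schweinhart (2021), define for a bounded set $A\subseteq\mathbb R^p$
$$
\dim_{PH}^qA=\inf\Big\{\alpha>0:\sup_{F\subseteq A\text{ finite}}E_{q,\alpha}(F)<\infty\Big\}.
$$
His conjecture concerns the Čech filtration. It asserts that for each $q<p$ there is a constant less than $p$ such that $\dim^q_{PH}A=\overline{\dim}_BA$ whenever $\overline{\dim}_BA$ exceeds this constant.

**Theorem 3.2.** *Let $A\subseteq\mathbb R^p$ be bounded.*

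1. *For both filtrations, $\dim_{PH}^qA\ge\overline{\dim}_BA$ whenever $\overline{\dim}_BA>\gamma_q$.*
2. *For the Čech filtration, $\dim_{PH}^qA\le\max\{\overline{\dim}_BA,(p-1)/2\}$.*

*In particular, Schweinhart's conjecture holds with the constant $\max\{q,(p-1)/2\}$.*

This constant is optimal when $q\ge(p-1)/2$, which covers all positive degrees in $\mathbb R^2$ and $\mathbb R^3$. We do not claim optimality for smaller $q$. However, for fixed $q\ge2$ the constant must grow linearly in $p$. The following construction, in the spirit of Edelsbrunner and Pach (2024), shows this.

**Example 3.3.** Let $q\ge1$ and $p=(q+1)(a+1)$. Let $A$ be the union of the unit $a$-spheres in $q+1$ mutually orthogonal subspaces. A simplex with one vertex on each sphere enters the Čech complex at squared radius $q/(q+1)$.

Add a point $x'$ at distance at least $\delta$ from the vertex $x$ on its sphere. The squared enclosing radius is then at least $q/(q+1)+\delta^2/(2q+2)^2$. Indeed, it is at least the variance of the measure that gives mass $1/(2q+2)$ to $x$ and $x'$ and mass $1/(q+1)$ to each other vertex.

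Suppose that a finite $F\subseteq A$ has, on each sphere, $M\ge2$ points at distance at least $\delta$ from all other points of $F$. Their join carries $(M-1)^{q+1}$ independent $q$-cycles, and its $q$-simplices have no cofaces for a time $c\delta^2$. Hence $E_{q,\alpha}(F)\ge cM^{q+1}\delta^{2\alpha}$.

Taking $M\asymp\delta^{-a}$ gives $\dim_{PH}^qA\ge(q+1)a/2$, which exceeds $\overline{\dim}_BA=a$ for $q\ge2$. For $q=1$, $a\ge2$ and an i.i.d. uniform sample, we can take $\delta=n^{-1/a}$ and $M\asymp n$ with probability tending to one. Then $E_{1,\alpha}\ge cn^{2\theta}$, so (2.2) fails for every $\alpha<(p-2)/2$.

## 4. Technical results

### 4.1. Helpful tools

**Lemma 4.1.** *Let $\alpha,\tau>0$. There is $C$ such that, for all finite $F\subseteq[0,1)^p$,*
$$
\sup_{0<r\le1}r^\alpha\beta_q^{r,(1+\tau)r}(F)\le CS_\alpha(F).
$$
*Moreover, $E_{q,\alpha}(F)\le CS_\alpha(F)$ in cases (a)–(c), and for the Čech filtration if $\alpha>(p-1)/2$.*

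*Proof.* Let $F_k$ contain one point of $F$ from each cube of level $k$ that meets $F$. Given $r$, take the least $k\ge0$ with $4\sqrt p\,2^{-k}\le\tau r$. By interleaving, the map defining $\beta_q^{r,(1+\tau)r}(F)$ factors through $H_q(K(F_k,(1+\tau/2)r))$. The vertices of this complex have bounded degree, so the rank is at most $CN_k(F)$. This proves the first claim.

In cases (a)–(c), a set of $m$ points has $O(m)$ bars; see Schweinhart (2021) for (b) and (c). Applying this to $F_k$ shows that $F$ has at most $CN_k(F)$ bars longer than $4\sqrt p\,2^{-k}$. Summation over $k$ gives the second claim. The remaining case is proved in Appendix A. ∎

**Lemma 4.2.** *Let $\alpha=\Lambda(\theta)>0$. Then $S_\alpha(\mathbb X_n)\le n^{\theta+o(1)}$ a.s. Moreover, the function*
$$
W(m)=\max_{k\ge0}2^{-\alpha k}\#\{Q\in\mathcal Q_k:\mu(Q)\ge m\}
$$
*satisfies $\limsup_{m\to0}\log W(m)/\log(1/m)=\theta$. This is a limit if (1.1) is a limit throughout $(0,1)$.*

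*Proof.* Since $D$ is nonincreasing, $\Lambda(\theta')<\alpha$ for $\theta'>\theta$, and $\Lambda(\theta')>\alpha$ for $\theta'<\theta$.

Let $\theta<\theta'<1$. Then $\sum_k2^{-\alpha k}\sum_{Q\in\mathcal Q_k}\mu(Q)^{\theta'}<\infty$, so $W(m)\le Cm^{-\theta'}$. A cube $Q$ meets $\mathbb X_n$ with probability at most $\min(1,n\mu(Q))\le(n\mu(Q))^{\theta'}$. Thus $\mathbb ES_\alpha(\mathbb X_n)\le Cn^{\theta'}$. Markov's inequality along powers of two, the Borel–Cantelli lemma and monotonicity in $n$ give the first claim.

Suppose that $W(m)=O(m^{-\theta''})$ for some $\theta''<\theta$. Group the cubes dyadically by mass. For $\theta''<\theta'<\theta$ this gives $\sum_{Q\in\mathcal Q_k}\mu(Q)^{\theta'}\le C2^{\alpha k}$, contradicting $\Lambda(\theta')>\alpha$. So the upper limit is $\theta$.

Now suppose that (1.1) is a limit. Take $\theta'<\theta$ at which $a=-\Lambda'(\theta')>0$ exists, and let $\varepsilon>0$. Compare the sum of order $\theta'$ with the sums of orders $\theta'\pm h$ for small $h$. This shows that cubes with mass outside $[2^{-(a+\varepsilon)k},2^{-(a-\varepsilon)k}]$ contribute an exponentially small fraction of $\sum_Q\mu(Q)^{\theta'}$. Since $\Lambda(\theta')>\alpha$, we obtain $W(2^{-(a+\varepsilon)k})\ge2^{\theta'(a-\varepsilon)k}$ for all large $k$. Use the monotonicity of $W$, and let $\varepsilon\downarrow0$ and $\theta'\uparrow\theta$. ∎

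### 4.2. Technical details on Section 2

We use Theorem 3.1, which is proved independently in Section 4.3. As in Kahle (2011) and Schweinhart (2020), we look for small cycles in otherwise empty windows. The additional work is to choose the scales for an irregular measure and to control short returns.

*Proof of Theorem 2.3.* The upper bounds follow from Lemmas 4.1 and 4.2, except at the endpoint $\alpha=(p-1)/2$ of (d). There are at most $n^{q+1}$ bars, so in that case Hölder's inequality gives, for $\alpha'>\alpha$,
$$
E_{q,\alpha}(\mathbb X_n)\le n^{(q+1)(1-\alpha/\alpha')}\big(CS_\alpha(\mathbb X_n)\big)^{\alpha/\alpha'}.
$$
It remains to let $\alpha'\downarrow\alpha$.

For the lower bounds, write $D=D(\theta)$ and $s=(\gamma_q+D)/2$. Take $L,\tau_1$ from Theorem 3.1 and put $\tau_0=\tau_1/(10\sqrt p)$. Fix a small $\eta>0$ and set
$$
m_0=n^{-1-\eta},\qquad m_1=n^{-1-2\eta}.
$$
By Lemma 4.2 and the monotonicity of $W$, there is an infinite set $\mathcal N$ of powers of two along which $W(m_1)=m_1^{-\theta}n^{o(1)}$. If (1.1) is a limit, we take all powers of two. We construct deterministic radii $r=r(n)\le1$ such that, almost surely, for all large $n\in\mathcal N$,
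$$
r^\alpha\beta_q^{r,(1+\tau)r}(\mathbb X_{n'})\ge n^{\theta-(4q+8)\eta}\qquad\text{for all }n\le n'\le2n.\tag{4.1}
$$
Since $E_{q,\alpha}\ge(\tau r)^\alpha(\beta_q^{r,(1+\tau)r}-1)$, letting $\eta\downarrow0$ then proves the theorem.

**Step 1. Many light cubes branch at rate $D$.** Let $k_1$ attain the maximum in $W(m_1)$. Call the cubes of level $k_1$ with mass at least $m_1$ *leaves*. There are $2^{\alpha k_1}m_1^{-\theta}n^{o(1)}$ leaves, and there are at most $1/m_1$. Hence
$$
2^{Dk_1}\le n^{1+2\eta+o(1)}.\tag{4.2}
$$

Let $Q^*$ be the closed $10\operatorname{diam}Q$-neighborhood of a cube $Q$. Call $Q$ *heavy* if $\mu(Q^*)>m_0$. Uniformly in $k$, the number of heavy cubes of level $k$ is at most
$$
C2^{\alpha k}W(cm_0)\le2^{\alpha k}m_0^{-\theta}n^{o(1)}.\tag{4.3}
$$
So only a vanishing fraction of the leaves are heavy, and we discard them.

The *root* of a remaining leaf is its largest non-heavy dyadic ancestor, possibly the leaf itself. Losing a factor $O(\log n)$, we keep only leaves whose roots have a common level $k_0$. The unit cube is heavy, so $k_0\ge1$. The parents of roots are heavy, so by (4.3) there are at most $2^{\alpha k_0}m_0^{-\theta}n^{o(1)}$ roots.

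Put $\Delta=k_1-k_0$, and let $\bar b$ be the average number of leaves per root. Each root contains at most $m_0/m_1=n^\eta$ leaves. Therefore
$$
\min(n^\eta,2^{p\Delta})\ge\bar b\ge2^{\alpha\Delta}n^{\eta\theta-o(1)}\ge2^{\alpha\Delta}\,\bar b^{\,\theta}n^{-o(1)}.
$$
It follows that $\Delta\ge c\log n$ and $\bar b\ge2^{(D-o(1))\Delta}$.

We keep the roots with at least $\bar b/2$ leaves. They contain at least half of the leaves, so there are at least $2^{\alpha k_1}n^{\theta-\eta}$ of them. In particular $k_0\to\infty$.

**Step 2. Short returns affect few scales.** All test functions below take values in $[0,1]$ and have Lipschitz constant $O(2^{k_1})=n^{O(1)}$. Put $g=\lceil C_0\log n\rceil$. Choose $C_0$ so large that applying (A1) to $O(g)$ such functions, across a gap of at least $g$, costs $O(n^{-4q-10})$.

Let $A$ be a leaf with center $x_A$. Choose a test function $\varphi_A$ equal to 1 on $A$ and to 0 outside its $2^{-k_1}$-neighborhood. For $k_0\le k\le k_1$ put $\delta_k=\tau_12^{-k}/10$. Choose a test function $\psi_{A,k}$ such that
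$$
\mathbf 1\{\delta_k\le|x-x_A|\le10\sqrt p\,2^{-k}\}\le\psi_{A,k}(x)\le\mathbf 1\{\delta_k/2\le|x-x_A|\le11\sqrt p\,2^{-k}\}.
$$
Call the level $k$ *crowded* for $A$ if
$$
\sum_{|t|\le g}\mathbb E[\varphi_A(X_0)\psi_{A,k}(X_t)]>\tfrac12\mathbb E\varphi_A(X_0).
$$

Fix $\varepsilon'\in(0,1/2)$ with $s+pL\varepsilon'+H(\varepsilon')<D$, where $H$ is the binary entropy. Apply (A2) with radius $r_0=13\sqrt p\,2^{-k_0}$ and a small $\varepsilon$. Discard the $O(2^{\sigma k_0})$ roots $Q$ for which $Q^*$ meets $O_{r_0}$. Since $(\sigma-\alpha)/D<\theta$, inequality (4.2) shows that these form a vanishing fraction when $\eta$ is small.

The sum $\sum_k\psi_{A,k}$ is bounded by a constant. So (A2) shows that each remaining leaf has at most $C(\varepsilon g+C_\varepsilon)$ crowded levels, with $C$ independent of $\varepsilon$. Since $\Delta\ge c\log n$, we can choose $\varepsilon$ so that this is at most $\varepsilon'\Delta$ for large $n$.

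**Step 3. Each root contains a cycle.** Classify the leaves of a root by their sets of crowded levels. Some class has at least $2^{(D-H(\varepsilon')-o(1))\Delta}$ members. Follow its ancestors through the levels $k_0,k_0+L,k_0+2L,\dots$ up to $k_1$.

Suppose that at every uncrowded level, each ancestor had fewer than $2^{sL}$ descendants $L$ levels below. Then the class would have at most $2^{(s+pL\varepsilon')\Delta+pL}$ members, which is too few. So some cube of an uncrowded level $k\le k_1-L$ has at least $2^{sL}$ such descendants.

By Theorem 3.1, this cube contains $J\le2q+2$ leaves of the class whose centers have a $q$-bar $[b,d)$ with
$$
d-b\ge10\delta_k,\qquad d\le\sqrt p\,2^{-k}.
$$
Choose $r\in\delta_k\mathbb N$ with $b+2\delta_k\le r<b+3\delta_k$. Then $\tau r\le\delta_k$. By stability, every finite set within Hausdorff distance $\delta_k$ of these centers has $\beta_q^{r,(1+\tau)r}\ge1$.

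The triple $(k,J,r)$ takes $O(\log n)$ values. So we can select roots $Q_1,\dots,Q_I$ with a common triple and with disjoint sets $Q_i^*$, where
$$
I\ge2^{\alpha k_1}n^{\theta-2\eta}.
$$
Write $x_{ij},\varphi_{ij},\psi_{ij}$, $1\le j\le J$, for the centers and the test functions at level $k$ of the chosen leaves in $Q_i$. Let $B_i=B(x_{i1},9\sqrt p\,2^{-k})$. Choose a test function $\chi_i$ with $\mathbf 1_{B_i}\le\chi_i\le\mathbf 1_{Q_i^*}$.

**Step 4. The sample realizes many of these cycles.** Let $\mathbf t=(t_1<\dots<t_J)$ range over the tuples in $\{1,\dots,n\}$ with gaps greater than $3g$. Put
$$
\bar\xi_{i,\mathbf t}=\prod_j\varphi_{ij}(X_{t_j}),\qquad\xi_{i,\mathbf t}=\bar\xi_{i,\mathbf t}\prod_j\prod_{|t-t_j|\le g}\big(1-\psi_{ij}(X_t)\big).
$$
A time $t\in\{1,\dots,2n\}$ is *far* from $\mathbf t$ if $|t-t_j|>g$ for all $j$. Call $(i,\mathbf t)$ *clean* if $\xi_{i,\mathbf t}>0$ and $X_t\notin B_i$ at every far time.

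Let $(i,\mathbf t)$ be clean and $n\le n'\le2n$. Each $X_{t_j}$ is within $\delta_k$ of $x_{ij}$, and each point of $\mathbb X_{n'}\cap B_i$ is within $\delta_k$ of some $x_{ij}$. So $\mathbb X_{n'}\cap B_i$ has $\beta_q^{r,(1+\tau)r}\ge1$. Its distance from the rest of the sample exceeds $2(1+\tau)r$, so the contributions of different roots add.

If $(i,\mathbf t')$ is also clean, then every entry of $\mathbf t'$ is within $g$ of an entry of $\mathbf t$. So each $i$ occurs in $O(g^J)$ clean pairs. The number of clean pairs is at least $V-V'$, where
$$
V=\sum_{i,\mathbf t}\xi_{i,\mathbf t},\qquad V'=\sum_{i,\mathbf t}\bar\xi_{i,\mathbf t}\sum_{t\text{ far}}\chi_i(X_t).
$$
Consequently
$$
\beta_q^{r,(1+\tau)r}(\mathbb X_{n'})\ge cg^{-J}(V-V').\tag{4.4}
$$

Put $\Sigma=n^J\sum_i\prod_j\mathbb E\varphi_{ij}(X_0)$, so that $\Sigma\ge In^{-2\eta J}$. The sums in the following moment estimates have $O(n^{4q+8})$ terms. The errors from (A1) therefore total $o(1)$.

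The level $k$ is uncrowded for the chosen leaves, and $\prod(1-\psi)\ge1-\sum\psi$. This gives $\mathbb EV\ge c\Sigma$. Since $\mathbb E\chi_i(X_0)\le m_0$, we also have $\mathbb EV'\le2n^{-\eta}\Sigma+o(1)$.

In $\operatorname{Var}V$, pairs $(\mathbf t,\mathbf t')$ whose entries are all more than $3g$ apart contribute $o(1)$. For any other pair, bound the covariance by $\mathbb E[\bar\xi_{i,\mathbf t}\bar\xi_{i',\mathbf t'}]$. Suppose that exactly $l\ge1$ entries of $\mathbf t'$ are within $3g$ of $\mathbf t$. Given $\mathbf t$, there are $O(g^ln^{J-l})$ such tuples.

Each of the other $J-l$ factors of $\bar\xi_{i',\mathbf t'}$ can be split off by (A1): separate it from the earlier and later times, and then rejoin those two groups. It contributes at most $m_0\le1/n$. The product of the $l$ remaining factors sums to at most 1 over $i'$, because the $Q_{i'}^*$ are disjoint. Hence $\operatorname{Var}V\le Cg^J\Sigma+o(1)$.

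For small $\eta$, the quantity $\Sigma$ exceeds a positive power of $n$. By the inequalities of Chebyshev and Markov, $V-V'\ge c\Sigma$ outside an event of probability $O(n^{-c})$. These probabilities are summable over $\mathcal N$. Finally $r\ge c2^{-k_1}$, so (4.4) gives (4.1). ∎

*Proof of Corollary 2.4.* Write $\beta_n$ for the persistent Betti number at $r_n$. We have $r_n^{\Lambda(\theta)}\beta_n=n^{\theta+o(1)}$. Lemmas 4.1 and 4.2 give $r_n^{\Lambda(\theta')}\beta_n\le n^{\theta'+o(1)}$ for all rational $\theta'$ near $\theta$. Hence
$$
\big(\Lambda(\theta)-\Lambda(\theta')\big)\frac{\log(1/r_n)}{\log n}\le\theta'-\theta+o(1).
$$
Let $\theta'\to\theta$ from both sides, and note that $a\ge D(\theta)>0$ by convexity. This gives the exponent of $r_n$, and then that of $\beta_n$. ∎

### 4.3. Technical details on Section 3

We prove Theorem 3.1 by passing to a statistically self-similar limit. In the limit we build a cycle by repeatedly splitting a point into two nearby points. The two points must lie on the same level set of a curved function, up to an error much smaller than their squared distance. Lemma 4.6 supplies such pairs.

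Let $\Omega=(\{0,1\}^p)^{\mathbb N}$ and $x=x(\omega)=\sum_j2^{-j}\omega_j$. A finite word, or its cylinder, corresponds to a closed dyadic cube. For a probability measure $\nu$ on $\Omega$, put $\Gamma_\nu=x(\operatorname{supp}\nu)$. Let $\nu_k$ be the conditional law of $(\omega_{k+1},\omega_{k+2},\dots)$ given $\omega_1^k=(\omega_1,\dots,\omega_k)$. Let $x_k$ be the point coded by this shifted sequence.

A law $P$ on such measures is a *CP-distribution* if $P(d\nu)\nu(d\omega)$ is invariant under
$$
\Theta(\nu,\omega)=(\nu_1,(\omega_2,\omega_3,\dots)).
$$
It is *ergodic* if this system is ergodic. Its *dimension* is $\kappa=H(\omega_1\mid\nu)$. We use two standard facts (Furstenberg, 2008; Hochman and Shmerkin, 2012, Section 7).

- Given measures $\nu^{(L)}$, let $P_L$ be the law of $\nu_k^{(L)}$, where $\omega\sim\nu^{(L)}$ and $k$ is uniform on $\{0,\dots,L-1\}$. Every weak limit point of $P_L$ is a CP-distribution.
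- Almost every ergodic component of a CP-distribution is a CP-distribution.

**Proposition 4.3.** *Let $q\ge1$, and let $P$ be an ergodic CP-distribution with $\kappa>\gamma_q$. For $P$-almost every $\nu$, the set $\Gamma_\nu$ has a subset of at most $2q+2$ points with a $q$-bar.*

Fix such a $P$ until the proposition is proved. In particular $\kappa>1$.

**Projections and slices.** We use the smoothed entropy found in Varjú (2019). Let $Y$ be a bounded real random variable, and let $U$ be independent and uniform on $[0,1]$. Let $\rho$ be the density of $Y+U$ and $h(Y)$ its differential entropy. The function $\rho$ has total variation at most 2. Also $h(Y)=\int_0^1H(\lfloor Y+u\rfloor)\,du$, so $h(Y)\ge0$ and $|h(Y)-H(\lfloor Y\rfloor)|\le1$. With an independent fair bit $\iota$, put
$$
\Phi(Y)=1+h(Y/2)-h(Y)=I(\iota;Y+U+\iota).
$$
Then $\Phi$ is translation invariant and weakly continuous on laws with a common bounded support. Conditioning does not decrease it on average. Since $1-H(t)\le|1-2t|$ for the binary entropy,
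$$
0\le\Phi(Y)\le\tfrac12\|\rho(\cdot+1)-\rho\|_1.\tag{4.5}
$$
Conditional versions of $h$ and $\Phi$ denote averages over the conditional laws.

For $e\in\mathbb R^p$ put $z_e=\langle e,x\rangle$ and $R_n(e)=\Phi(2^nz_e\mid\nu)$. By invariance, conditioning also on $\omega_1$ turns $R_n$ into $R_{n-1}$. So the continuous functions $R_n$ decrease to an upper semicontinuous limit $R$. Invariance also gives
$$
I(\omega_1^\ell;2^nz_e+U\mid\nu)=h(2^nz_e\mid\nu)-h(2^{n-\ell}z_e\mid\nu)=\sum_{i=0}^{\ell-1}\big(1-R_{n-i}(e)\big).
$$
As $n\to\infty$, the left side tends to $I(\omega_1^\ell;z_e\mid\nu)$, by lower semicontinuity and data processing. We obtain a form of Furstenberg's dimension conservation:
$$
H(\omega_1^\ell\mid\nu,z_e)=\ell\,(\kappa-1+R(e)).\tag{4.6}
$$

Let $x'$ be a conditionally independent copy of $x$ given $(\nu,z_e)$. Let $\mathcal U(e)$ be the support of the law of $x'-x$. Both $R$ and $\mathcal U$ are even in $e$. Almost surely $\Gamma_\nu-\Gamma_\nu\subseteq\mathcal U(0)$, so $\mathcal U(e)\subseteq e^\perp\cap\mathcal U(0)$.

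Given $(\nu,z_e)$, the point $x$ lies in a translate of $\operatorname{span}\mathcal U(e)$. A $j$-plane meets $O(2^{j\ell})$ cubes of level $\ell$ in $[0,1]^p$. So (4.6) implies
$$
\dim\operatorname{span}\mathcal U(e)\ge\kappa-1>0.\tag{4.7}
$$

Finally, fix $e$ and $\ell$, and write $T=\omega_1^\ell$ and $\bar\pi_t=\mathbb P(T=t\mid\nu,z_e)$. For $0<\zeta<1$, a *$\zeta$-predictor* is a probability vector $(\pi_t(\nu,z))_t$, uniformly continuous in $(\nu,z)$ and bounded away from zero, such that
$$
\mathbb E[-\log\pi_T(\nu,z_e)]\le H(T\mid\nu,z_e)+\zeta^2/2.\tag{4.8}
$$
One exists: approximate $\bar\pi$ in $L^1$ by continuous vectors and mix with a little of the uniform vector. Pinsker's inequality gives $\mathbb E\|\pi-\bar\pi\|_1\le\zeta$.

The idea behind the next lemma, that a projection of deficient dimension gains entropy when it is tilted, is due to Wu (2025). He works in the plane and uses Hochman's inverse theorem. We give a direct proof of the version needed here.

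**Lemma 4.4.** *Let $e_j=e+2^{-n_j}w_j$, with integers $n_j\to\infty$ and $w_j\to w$. Suppose that $w$ is not orthogonal to $\mathcal U(e)$ and that $R(e_j)\to R(e)$. Then $R(e)=0$.*

*Proof.* Consider the event that the conditional law of $\langle w,x\rangle$ given $(\nu,z_e)$ is a point mass. Further conditioning on $\omega_1$ preserves a point mass. So, up to a null set, this event is contained in its preimage under $\Theta$. Its probability is less than one by assumption, and hence zero by ergodicity.

Fix $\varepsilon\in(0,1)$. Replacing $(n_j,w_j)$ by $(n_j-M,2^{-M}w_j)$, we may assume $\sqrt p\,|w|\le\varepsilon$. Choose $a>0$ such that, with probability at least $1-\varepsilon$,
$$
\mathbb P\big(|\langle w,x-x'\rangle|\ge2a\mid\nu,z_e\big)\ge3a.
$$
Take $\ell$ with $2^{1-\ell}\le a$, and take a $\zeta$-predictor $\pi$. Let $b_t$ be the value of $\langle w,\cdot\rangle$ at the lower corner of the cube of the word $t$. Put
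$$
\varpi=\sum_{|b_t-b_{t'}|\ge a}\pi_t\pi_{t'}.
$$
The same sum formed with $\bar\pi$ is at least $3a$ with probability at least $1-\varepsilon$. Hence
$$
\mathbb P(\varpi(\nu,z_e)<2a)\le\varepsilon+2\zeta/a.\tag{4.9}
$$

Write $n=n_j$, $Y=2^nz_e$ and $\tilde Y=2^nz_{e_j}=Y+\langle w_j,x\rangle$. Given $\nu$, let $\rho,\tilde\rho$ be the densities of $Y+U$ and $\tilde Y+U$. Let $\rho_t,\tilde\rho_t$ be their subdensities on $\{T=t\}$. In integrals over $y$, the functions $\pi_t$ and $\varpi$ are evaluated at $(\nu,2^{-n}y)$. Bounded shifts of $y$ change them by $o(1)$, uniformly, as $j\to\infty$.

By (4.6) and the assumption on $R$,
$$
H(T\mid\nu,\tilde Y+U)\ge H(T\mid\nu,z_{e_j})=H(T\mid\nu,z_e)+o(1).
$$
Also $2^{-n}(\tilde Y+U)\to z_e$ uniformly. So by (4.8), the mean relative entropy of $(\tilde\rho_t)_t$ with respect to $(\pi_t\tilde\rho)_t$ is at most $\zeta^2/2+o(1)$. The same argument applies to $Y$. For large $j$, Pinsker's inequality gives
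$$
\mathbb E\sum_t\|\tilde\rho_t-\pi_t\tilde\rho\|_1\le\zeta,\qquad\mathbb E\sum_t\|\rho_t-\pi_t\rho\|_1\le\zeta.
$$
Moreover $|\tilde Y-Y-b_T|\le2^{-\ell}$ for large $j$, so $\sum_t\|\tilde\rho_t-\rho_t(\cdot-b_t)\|_1\le2^{1-\ell}$. Combining the three bounds,
$$
\mathbb E\int\sum_t\pi_t\,|\rho(y-b_t)-\tilde\rho(y)|\,dy\le2\zeta+2^{1-\ell}+o(1).
$$
The triangle inequality eliminates $\tilde\rho$. After a shift of $y$, it gives
$$
\mathbb E\int\sum_{t,t'}\pi_t\pi_{t'}\,|\rho(y+b_t-b_{t'})-\rho(y)|\,dy\le4\zeta+2^{2-\ell}+o(1).\tag{4.10}
$$

If $|b_t-b_{t'}|\ge a$, there is an integer $i$ with $|i|\le1/a$ and $|i(b_t-b_{t'})-1|\le\varepsilon$. Then
$$
|\rho(y+1)-\rho(y)|\le\sup_{|v|\le\varepsilon}|\rho(y+1+v)-\rho(y+1)|+|\rho(y+i(b_t-b_{t'}))-\rho(y)|.
$$
The first term on the right has integral at most $4\varepsilon$. The second is at most a sum of $|i|$ shifted differences of the kind in (4.10).

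On $\{\varpi\ge a\}$, average this inequality over the pairs with weights $\pi_t\pi_{t'}/\varpi$. On the complement, use (4.9) and the uniform continuity of $\varpi$. By (4.5),
$$
2R(e)\le\mathbb E\|\rho(\cdot+1)-\rho\|_1\le6\varepsilon+4\zeta/a+a^{-2}(4\zeta+2^{2-\ell})+o(1).
$$
Let $j\to\infty$, then $\zeta\to0$, then $\ell\to\infty$, and finally $\varepsilon\to0$. ∎

**Lemma 4.5.** *For $P$-almost every $\nu$ the following holds. If $f$ is $C^2$ with positive definite Hessian on an open set $O$ that meets $\Gamma_\nu$, then $R(\nabla f(x^*))=0$ for some $x^*\in O\cap\Gamma_\nu$.*

*Proof.* Fix $u\in\mathcal U(0)$ and $m\in\mathbb N$. With positive probability, $\operatorname{dist}(x+u,\Gamma_\nu)<1/m$. By ergodicity, this almost surely holds for $(\nu_k,x_k)$ for infinitely many $k$. So, for almost every $\nu$, the relatively open set
$$
\{x\in\Gamma_\nu:\ |2^k(y-x)-u|<1/m\text{ for some }k\ge m,\ y\in\Gamma_\nu\}
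$$
has full measure and is dense in $\Gamma_\nu$. Intersect these sets over all $m$ and over a countable dense set of $u$. The result is a dense $G_\delta$ subset of $\Gamma_\nu$.

The function $R\circ\nabla f$ is upper semicontinuous on the locally compact space $O\cap\Gamma_\nu$. So its points of continuity also form a dense $G_\delta$ set. Take $x^*$ in both sets and put $e=\nabla f(x^*)$.

By (4.7) there is a nonzero $u\in\mathcal U(e)$. Since $u\in\mathcal U(0)$, there are $n_j\to\infty$ and $y_j\in\Gamma_\nu$ with $2^{n_j}(y_j-x^*)\to u$. Apply Lemma 4.4 to $e_j=\nabla f(y_j)$ and $w=\nabla^2f(x^*)u$, noting that $\langle w,u\rangle>0$. ∎

Call $\nu$ *generic* if, for $\nu$-almost every $\omega$, the ergodic averages of all continuous functions of $(\nu,\omega)$ converge to their means. By the ergodic theorem, $P$-almost every $\nu$ is generic. Step 1 of the next proof is the method of local entropy averages of Hochman and Shmerkin (2012), which Orponen (2017) applied to distance sets.

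**Lemma 4.6.** *Let $\nu$ be generic, $R(e)=0$, $u\in\mathcal U(e)$ and $\varepsilon>0$. There is $\eta>0$ with the following property. Let $Z$ be a cylinder with $\nu(Z)>0$, and let $f$ be $C^1$ on the cube $x(Z)$ with $|\nabla f-e|\le\eta$. For all large $N$, with $\nu(\cdot\mid Z)$-probability at least $3/4$, there are $0\le n\le N$ and $x'\in\Gamma_\nu\cap x(Z)$ such that*
$$
|2^n(x'-x)-u|\le\varepsilon,\qquad0<f(x')-f(x)\le2^{1-3N}.\tag{4.11}
$$

*Proof.* Choose $\ell$ with $\sqrt p\,2^{-\ell}\le\varepsilon/8$. Call a pair $(t,t')$ of words of length $\ell$ *marked* if their cubes contain points $y,y'$ with $|y'-y-u|<\varepsilon/4$. Since $u\in\mathcal U(e)$,
$$
4c_0:=\mathbb E\sum_{\text{marked}}\bar\pi_t\bar\pi_{t'}>0.
$$
Let $\zeta<c_0$ be small, let $\pi$ be a $\zeta$-predictor, and put $\varpi=\sum_{\text{marked}}\pi_t\pi_{t'}$. Then $\mathbb E\varpi(\nu,z_e)\ge2c_0$.

Choose $m$ with $R_m(e)\le\zeta$. By uniform continuity, we can choose $\eta$ so that a perturbation of $z_e$ by at most $2\sqrt p\,\eta$ changes $\log\pi_t$ and $\varpi$ by at most $\zeta$. We can also arrange that it changes $\Phi(2^mz_e)$ by at most $\zeta$, under any law on $\Omega$.

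From now on $\nu$ is fixed, and probabilities and entropies refer to $\nu(\cdot\mid Z)$. Put $Y_k=\lfloor2^kf(x)\rfloor$.

**Step 1. The image under $f$ has almost full entropy.** Let $j\in\{1,2\}$ and $jN+m\le k\le4N$. Then
$$
\Phi(2^kf(x)\mid\omega_1^{jN})\le\Phi(2^kf(x)\mid\omega_1^{k-m}).
$$
Given $\omega_1^{k-m}$, the variable $2^{k-m}f(x)$ is a constant plus $\langle e,x_{k-m}\rangle$, up to an error of at most $\sqrt p\,\eta$. By genericity, the right sides sum over $k$ to at most $4N(R_m(e)+\zeta)+o(N)$. Telescoping the definition of $\Phi$ gives, for large $N$,
$$
H(Y_{4N}\mid\omega_1^{jN})\ge(4-j-9\zeta)N.\tag{4.12}
$$
Genericity also gives $H(\omega_1^N)=\kappa N+o(N)$, and clearly $H(Y_{4N})\le4N+O(1)$. So the case $j=1$ yields
$$
H(\omega_1^N\mid Y_{4N})\ge(\kappa-1-10\zeta)N.\tag{4.13}
$$

**Step 2. Most values of $f$ can be raised slightly.** Call $\omega\in Z\cap\operatorname{supp}\nu$ *raisable* if the cube of $\omega_1^{2N}$ contains a point $x''\in\Gamma_\nu$ with
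$$
2^{-4N}<f(x'')-f(x)\le2^{-3N}.
$$
Given $(\omega_1^{2N},Y_{3N})$, the variable $Y_{4N}$ takes at most $2^N$ values. On the points that are not raisable it takes at most two. Since $H(Y_{3N}\mid\omega_1^{2N})\le N+O(1)$, we get
$$
H(Y_{4N}\mid\omega_1^{2N})\le N+N\,\mathbb P(\text{raisable})+O(1).
$$
By (4.12) with $j=2$, we have $\mathbb P(\text{raisable})\ge1-10\zeta$.

**Step 3. Failure of (4.11) would save entropy.** Let $\mathcal B$ be the set of raisable points for which (4.11) has no solution. Put $T_n=(\omega_{n+1},\dots,\omega_{n+\ell})$ for $n<N$.

Suppose that $\omega,\omega'\in\mathcal B$ have the same $(\omega_1^n,Y_{4N})$ and that $(T_n(\omega),T_n(\omega'))$ is marked. Raising $\omega'$ then gives a solution of (4.11) for $\omega$, which is a contradiction. So on $\mathcal B$, the word $T_n$ lies in a set $\mathcal I$ that is determined by $(\omega_1^n,Y_{4N})$ and contains no marked pair. For such a set $\pi(\mathcal I)^2\le1-\varpi$, and so $\log\pi(\mathcal I)\le-\varpi/2$.

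If $n$ is at least the length of $Z$, the data $(\omega_1^n,Y_{4N})$ determine $\nu_n$. They also determine $\langle e,x_n\rangle$ up to an error $\sqrt p\,\eta+2^{-3N}$. Predict $T_n$ by $\pi$, evaluated at $\nu_n$ and this approximation. On $\mathcal B$, condition the prediction on $\mathcal I$. Entropy is at most cross entropy, so
$$
H(T_n\mid\omega_1^n,Y_{4N},\mathbf 1_{\mathcal B})\le\mathbb E\Big[-\log\pi_{T_n}(\nu_n,\langle e,x_n\rangle)-\tfrac12\mathbf 1_{\mathcal B}\,\varpi(\nu_n,\langle e,x_n\rangle)\Big]+2\zeta.
$$
Sum over $n<N$. By the chain rule, the left sides sum to $\ell H(\omega_1^N\mid Y_{4N})+O(1)$. The ergodic averages on the right converge in $L^1$. Using (4.6), (4.8) and (4.13), we obtain
$$
\ell(\kappa-1-10\zeta)\le\ell(\kappa-1)+3\zeta-c_0\mathbb P(\mathcal B)+o(1).
$$
Thus (4.11) fails with probability at most $10\zeta+(10\ell+4)\zeta/c_0$. This is less than $1/4$ if $\zeta$ was chosen small enough. ∎

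*Proof of Proposition 4.3.* Fix a generic $\nu$ for which Lemma 4.5 holds.

**The Čech filtration.** Call a nondegenerate simplex *well-centered* if its circumcenter lies in its relative interior. Its circumscribed ball is then its unique smallest enclosing ball, and every proper face has a strictly smaller one. So the vertices of a well-centered $(q+1)$-simplex have a $q$-bar.

Two distinct points of $\Gamma_\nu$ form a well-centered 1-simplex. Suppose that $y_1,\dots,y_j,x_0\in\Gamma_\nu$ form a well-centered $j$-simplex, with $j\le q$. We construct one of dimension $j+1$.

Place the origin at the circumcenter of $y_1,\dots,y_j$. Their affine hull is then a linear space $V$ of dimension $j-1$. For $x\notin V$, let $x^\perp$ be the component orthogonal to $V$, and put $\hat x=x^\perp/|x^\perp|$. The circumcenter of $y_1,\dots,y_j,x$ is $o(x)=t(x)\hat x$, where
$$
|x|^2-2t(x)|x^\perp|=|y_1|^2.\tag{4.14}
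$$
Its barycentric coordinate at $x$ is $t(x)/|x^\perp|$, which lies in $(0,1)$ near $x_0$. Differentiating (4.14) once and twice gives, near $x_0$,
$$
\nabla t=\frac{x-o(x)}{|x^\perp|}\ne0,\qquad|x^\perp|\,\nabla^2t(v,v)\ge\Big(1-\frac t{|x^\perp|}\Big)|v|^2\quad\text{for }v\perp\nabla t.
$$
So for large $\lambda$, the function $f=\exp(\lambda t)$ has positive definite Hessian near $x_0$.

Lemma 4.5 gives $x^*\in\Gamma_\nu$ with $R(e)=0$, where $e=\nabla f(x^*)$. We take it so close to $x_0$ that the simplex remains well-centered. The space $V^*=V+\mathbb R\hat x^*$ has dimension $j$ and contains $e$. Hence $\dim(V^*\cap e^\perp)=j-1<\kappa-1$. By (4.7) there is $u\in\mathcal U(e)\setminus V^*$.

Apply Lemma 4.6 with a small $\varepsilon$ and a small cylinder whose cube contains $x^*$. For each large $N$ we obtain $x,x'\in\Gamma_\nu$ satisfying (4.11). The derivative of $x\mapsto\hat x$ at $x^*$ has kernel $V^*$. So the angle $\phi$ between $\hat x$ and $\hat x'$ is at least $c2^{-N}$, with $c$ independent of $N$. With $t=t(x)$ and $t'=t(x')$, we get
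$$
t'-t=O(2^{-3N})=o(\phi^2).
$$
The points $y_1,\dots,y_j,x,x'$ are affinely independent. Their circumcenter is $a\,o(x)+a'o(x')+(1-a-a')\cdot0$, where
$$
a=\frac{t-t'\cos\phi}{t\sin^2\phi},\qquad a'=\frac{t'-t\cos\phi}{t'\sin^2\phi}.
$$
Both coefficients differ from $1/(1+\cos\phi)$ by a quantity tending to zero. So they are as close to $1/2$ as we wish, if the cylinder is small and $N$ is large.

The barycentric coordinates of $o(x)$ and $o(x')$ in their own simplices are bounded below near $x^*$. The origin is a fixed affine combination of the $y_i$. Hence all barycentric coordinates of the new circumcenter are positive. This completes the induction.

**The Vietoris–Rips filtration.** Let $x_0\ne y_0$ be points of $\Gamma_\nu$. We first find $x,x'\in\Gamma_\nu$ arbitrarily near $x_0$, and $y,y'\in\Gamma_\nu$ arbitrarily near $y_0$, such that
$$
\max(|x-y|,|x'-y'|)<\min(|x'-y|,|x-y'|).\tag{4.15}
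$$

Lemma 4.5, applied to $|\cdot-y_0|^2$, gives $x^*$ near $x_0$ with $R(e)=0$ for $e=2(x^*-y_0)$. Take a nonzero $u\in\mathcal U(e)=\mathcal U(-e)$ and put $\varepsilon=|u|/4$. Sample $x$ and $y$ independently from $\nu$, conditioned on small cylinders at $x^*$ and $y_0$.

For each $y$, apply Lemma 4.6 to $|\cdot-y|^2$ and $e$. For each $x$, apply it to $|x-\cdot|^2$ and $-e$. By Fatou's lemma, both conclusions hold simultaneously with positive probability for all large $N$. They give $x',y'$ such that $|x'-y|^2$ and $|x-y'|^2$ strictly exceed $|x-y|^2$, each by at most $2^{1-3N}$. Moreover $\langle x'-x,y'-y\rangle\ge2^{-2N}|u|^2/4$. For large $N$ it follows that
$$
|x'-y'|^2=|x'-y|^2+|x-y'|^2-|x-y|^2-2\langle x'-x,y'-y\rangle<|x-y|^2.
$$
This proves (4.15).

Call a family of disjoint pairs of points *antipodal* if each distance within a pair exceeds all distances between points of different pairs. This is an open condition, and a single pair satisfies it.

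By (4.15), every pair in $\Gamma_\nu$ has arbitrarily close pairs of a different length. So we may perturb an antipodal family to make its lengths distinct. Now replace the shortest pair by two nearby pairs $\{x',y\}$ and $\{x,y'\}$ as in (4.15). The new family is antipodal and has one more pair.

With $q+1$ pairs, the Vietoris–Rips complex just below the shortest length is the boundary of a $(q+1)$-dimensional cross-polytope. So there is a $q$-bar. ∎

*Proof of Theorem 3.1.* For $q=0$, take $L$ with $2^{sL}>3^p$. Then $F$ contains two points at distance at least $2^{-L}$, and $\tau_1=2^{-L-1}$ suffices.

Let $q\ge1$, and suppose that the claim fails for every $L$ with $\tau_1=4^{-L}$. Take a counterexample, and choose one of its points in each cube of level $L$ that it meets. Let $\nu^{(L)}$ be uniform on the binary expansions of these points. Let $P$ be a limit point of the associated laws $P_L$. By the chain rule, $H(\omega_1\mid\nu)\ge s$ under each $P_L$, and hence under $P$.

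For $c>0$, consider the measures $\nu$ for which $\Gamma_\nu$ has a subset of at most $2q+2$ points with a $q$-bar longer than $c$. By stability they form an open set. Under $P_L$, the set $\Gamma_\nu$ is contained in a translate of the counterexample dilated by at most $2^L$. So the open set is $P_L$-null once $2^{-L}\le c$, and it is therefore $P$-null.

Some ergodic component of $P$ thus has dimension at least $s$ and almost surely admits no such subset with any $q$-bar. This contradicts Proposition 4.3. ∎

*Proof of Theorem 3.2.* We may assume $A\subseteq[0,1)^p$. Part 2 follows from Lemma 4.1, since $S_\alpha(A)<\infty$ for $\alpha>\overline{\dim}_BA$.

For part 1, let $\gamma_q<s<\alpha<\overline{\dim}_BA$, and take $L,\tau_1$ from Theorem 3.1. Let $M_k$ count the cubes of level $kL$ in which $A$ meets at least $2^{sL}$ subcubes of level $(k+1)L$. Then
$$
N_{(k+1)L}(A)\le2^{sL}N_{kL}(A)+2^{pL}M_k.
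$$
If $M_k=O(2^{\alpha kL})$, this would give $\overline{\dim}_BA\le\alpha$. So $M_k2^{-\alpha kL}$ is unbounded.

Select $cM_k$ of these cubes with mutual distances greater than $3\sqrt p\,2^{-kL}$, and apply Theorem 3.1 in each. The resulting bars die before different cubes interact. The union $F$ of the chosen points therefore satisfies $E_{q,\alpha}(F)\ge cM_k(\tau_12^{-kL})^\alpha$. Thus $\sup_FE_{q,\alpha}(F)=\infty$. The same holds for all smaller exponents, because the lengths of bars are bounded. ∎

## Appendix A. Counting short Čech bars

**Proposition A.1.** *Let $F\subseteq\mathbb R^p$ be finite, let $r=2^{-k}$ with $k\in\mathbb Z$, and let $0<\varepsilon\le r$. The number of Čech $q$-bars with $r/2<d\le r$ and $d-b>\varepsilon$ is at most $C_pN_k(F)(r/\varepsilon)^{(p-1)/2}$.*

Summing over dyadic $\varepsilon$ and over $r\le2\sqrt p$ gives the remaining case of Lemma 4.1. Bounding long bars by means of a triangulation goes back to Cohen-Steiner et al. (2010). We first smooth the distance function by a sup-convolution (Lasry and Lions, 1986), which permits a mesh of order $\sqrt\varepsilon$. We then show that the critical vertices are as few as on a hypersurface.

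*Proof.* Rescale so that $r=1$.

**Step 1. Smoothing preserves the barcode.** Let $\phi=\operatorname{dist}(\cdot,F)^2$, and let $\Pi(y)$ be the set of points of $F$ nearest to $y$. The function $u=|\cdot|^2-\phi$ is convex, with subdifferential $2\operatorname{conv}\Pi(y)$ at $y$. Define
$$
G(x)=\max_y\{\phi(y)-2|x-y|^2\}\ge\phi(x).
$$
The expression in braces is strongly concave in $y$. Its maximizer $y(x)$ is characterized by
$$
2x-y(x)\in\operatorname{conv}\Pi(y(x)).\tag{A.1}
$$
Monotonicity of the subdifferential shows that $y(\cdot)$ is 2-Lipschitz. Hence $\nabla G(x)=4(y(x)-x)$ is 12-Lipschitz.

On the segment from $x$ to $y(x)$ we have $G\ge G(x)$ and, by concavity, $\phi\ge\phi(x)$. Also $\phi(y(x))\ge G(x)$. Moving along these segments shows that the inclusion $\{\phi>t\}\subseteq\{G>t\}$ is a homotopy equivalence for every $t$.

By Alexander duality, the inclusions of compact semialgebraic sets $\{G\le t\}\subseteq\{\phi\le t\}$ induce isomorphisms in homology. By the nerve theorem, the bars of the sublevel filtration of $G$ are exactly the intervals $[b^2,d^2)$.

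**Step 2. Reduction to almost critical lattice points.** Put $\delta=c_1\sqrt\varepsilon$. The small constant $c_1$ is chosen last, and the constants $C$ below do not depend on it. Let $\tilde G$ interpolate $G$ linearly on the standard triangulation of $\delta\mathbb Z^p$. Perturb its vertex values by at most $\delta^2$ to make them distinct. Then $\|\tilde G-G\|_\infty\le C\delta^2<\varepsilon/8$.

The bars to be counted have $d^2-b^2>\varepsilon/2$. By stability, they are matched with distinct bars of $\tilde G$ that die in $[1/8,9/8]$. A bounded number of bars die at a vertex $v$, and none die if its lower link is contractible.

On every simplex at $v$, the gradient of $\tilde G$ is within $C\delta$ of $\nabla G(v)$. Suppose that $|\nabla G(v)|>C\delta$. Then the positively homogeneous extension of $\tilde G(v+\cdot)-\tilde G(v)$ from the star of $v$ increases at a positive rate in the direction $\nabla G(v)$. Its negative set is the region below a continuous graph, and so is contractible. This set is homotopy equivalent to the lower link.

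It therefore suffices to count the vertices with
$$
|\nabla G(v)|\le C\delta,\qquad1/9\le G(v)\le2.\tag{A.2}
$$

**Step 3. Each lattice line meets few such vertices.** Let $v$ satisfy (A.2), and put $y=y(v)$. Then $|y-v|\le C\delta$ and $1/3\le\operatorname{dist}(y,F)\le2$. By (A.1), the convex hull of $\Pi(y)$ comes within $C\delta$ of $y$. Hence $\operatorname{diam}\Pi(y)\ge1/4$. So there is a coordinate vector $e_i$ such that
$$
u(y+\lambda e_i)+u(y-\lambda e_i)-2u(y)\ge\lambda/(2\sqrt p)\qquad\text{for all }\lambda>0.
$$

The function $\phi$ is $C$-Lipschitz at bounded distance from $F$, and the second differences of $|\cdot|^2$ do not depend on the base point. For $\lambda\le1$, replacing $y$ by $v$ therefore changes the left side by at most $C\delta$. Choose a large integer $M$ depending only on $p$, and then take $c_1\le1/M$. We obtain
$$
u(v+M\delta e_i)+u(v-M\delta e_i)-2u(v)\ge\delta.\tag{A.3}
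$$

By convexity, the left side of (A.3) is nonnegative at every vertex. Sum it over the vertices of one lattice line in direction $e_i$ inside a unit cube at bounded distance from $F$. The term $|\cdot|^2$ contributes $O(M^2\delta)$. The term $\phi$ telescopes to $O(M)$ first differences of size $O(M\delta)$. So (A.3) holds at only $O(1)$ of these vertices.

A unit cube meets $O(\delta^{1-p})$ coordinate lattice lines. The vertices satisfying (A.2) lie in $O(N_0(F))$ unit cubes. Their number is thus $O(N_0(F)\,\varepsilon^{-(p-1)/2})$, as required. ∎

## References

Adams, H., et al. (2020). A fractal dimension for measures via persistent homology. In *Topological Data Analysis*, Abel Symposia 15.

Benedicks, M., Young, L.-S. (2000). Markov extensions and decay of correlations for certain Hénon maps. *Astérisque* 261.

Bowen, R. (1975). *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*. Lecture Notes in Math. 470.

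Chazal, F., de Silva, V., Oudot, S. (2014). Persistence stability for geometric complexes. *Geom. Dedicata* 173.

Cohen-Steiner, D., Edelsbrunner, H., Harer, J. (2007). Stability of persistence diagrams. *Discrete Comput. Geom.* 37.

Cohen-Steiner, D., Edelsbrunner, H., Harer, J., Mileyko, Y. (2010). Lipschitz functions have $L_p$-stable persistence. *Found. Comput. Math.* 10.

Divol, V., Polonik, W. (2019). On the choice of weight functions for linear representations of persistence diagrams. *J. Appl. Comput. Topol.* 3.

Doukhan, P., Louhichi, S. (1999). A new weak dependence condition and applications to moment inequalities. *Stochastic Process. Appl.* 84.

Edelsbrunner, H., Pach, J. (2024). Maximum Betti numbers of Čech complexes. *Proc. 40th Symposium on Computational Geometry*.

Furstenberg, H. (2008). Ergodic fractal measures and dimension conservation. *Ergodic Theory Dynam. Systems* 28.

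Hiraoka, Y., Shirai, T., Trinh, K. D. (2018). Limit theorems for persistence diagrams. *Ann. Appl. Probab.* 28.

Hochman, M., Shmerkin, P. (2012). Local entropy averages and projections of fractal measures. *Ann. of Math.* 175.

Jaquette, J., Schweinhart, B. (2020). Fractal dimension estimation with persistent homology: a comparative study. *Commun. Nonlinear Sci. Numer. Simul.* 84.

Kahle, M. (2011). Random geometric complexes. *Discrete Comput. Geom.* 45.

Kesseböhmer, M., Niemann, A., Zhu, S. (2023). Quantization dimensions of compactly supported probability measures via Rényi dimensions. *Trans. Amer. Math. Soc.* 376.

Kozma, G., Lotker, Z., Stupp, G. (2006). The minimal spanning tree and the upper box dimension. *Proc. Amer. Math. Soc.* 134.

Krebs, J. (2021). On limit theorems for persistent Betti numbers from dependent data. *Stochastic Process. Appl.* 139. arXiv:1905.04045.

Lasry, J.-M., Lions, P.-L. (1986). A remark on regularization in Hilbert spaces. *Israel J. Math.* 55.

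Orponen, T. (2017). On the distance sets of Ahlfors–David regular sets. *Adv. Math.* 307.

Schweinhart, B. (2020). Fractal dimension and the persistent homology of random geometric complexes. *Adv. Math.* 372. arXiv:1808.02196.

Schweinhart, B. (2021). Persistent homology and the upper box dimension. *Discrete Comput. Geom.* 65. arXiv:1802.00533.

Steele, J. M. (1988). Growth rates of Euclidean minimal spanning trees with power weighted edges. *Ann. Probab.* 16.

Takens, F. (1981). Detecting strange attractors in turbulence. In Lecture Notes in Math. 898.

van de Weygaert, R., Jones, B. J. T., Martínez, V. J. (1992). The minimal spanning tree as an estimator for generalized dimensions. *Phys. Lett. A* 169.

Varjú, P. (2019). Absolute continuity of Bernoulli convolutions for algebraic parameters. *J. Amer. Math. Soc.* 32.

Wu, M. (2025). Projection theorems with countably many exceptions and applications to the exact overlaps conjecture. arXiv:2503.21923.

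Yogeshwaran, D., Subag, E., Adler, R. J. (2017). Random geometric complexes in the thermodynamic regime. *Probab. Theory Related Fields* 167.

Young, L.-S. (1982). Dimension, entropy and Lyapunov exponents. *Ergodic Theory Dynam. Systems* 2.

Young, L.-S. (1998). Statistical properties of dynamical systems with some hyperbolicity. *Ann. of Math.* 147.
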